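\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\LL}{\mathcal L}
\newcommand{\Cov}{\operatorname{Cov}}

\begin{document}

\title[Quantitative isoperimetry for Gauss--like measures]
{A sharp quantitative isoperimetric inequality for Gauss--like measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the inequality $P_\mu(M)^2\ge I(\mu(M))^2+c_0\,\alpha_\mu(M)^2$, where $I$ is the Gaussian isoperimetric profile, $\alpha_\mu$ is a Fraenkel asymmetry and $c_0>0$ is an absolute constant. It holds for the Gauss--like product measures of Brock, Chiacchio and Mercaldo and for all log-concave perturbations of the Gaussian measure. The exponent and the dependence on the volume are optimal, and the latter is new even in Gauss space. We then characterize the weighted cylinders with a Gaussian axis in which the horizontal half-spaces are the only isoperimetric sets, and show that uniqueness always implies quadratic stability. As applications we obtain dimension-free remainder terms in the inequalities of Bobkov and of Bakry--\'Emery.
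\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\R^N$ be open and let $d\mu=\varphi\,dx$ be a probability measure on $\Omega$ with a positive continuous density. The weighted perimeter of a measurable set $M\subset\Omega$, relative to $\Omega$, is
\[
P_\mu(M):=\int_\Omega\varphi\,d|D\one_M|=\int_{\partial^*M\cap\Omega}\varphi\,d\mathcal H^{N-1}
\]
if $M$ has locally finite perimeter in $\Omega$, and $+\infty$ otherwise. A set is \textsl{isoperimetric} if no set of the same measure has smaller perimeter. We identify sets which differ by a null set. We write $\gamma_N$ for the standard Gaussian measure, $\phi$ and $\Phi$ for the density and the distribution function of $\gamma_1$, and
\[
I:=\phi\circ\Phi^{-1},\qquad\text{so that}\quad I'=-\Phi^{-1},\quad I''=-1/I,\quad I(0)=I(1)=0 .
\]

Sudakov--Tsirel'son \cite{ST} and Borell \cite{Bo} proved that $P_\mu(M)\ge I(\mu(M))$ for $\mu=\gamma_N$, and Carlen and Kerce \cite{CK} showed that only half-spaces give equality. Bakry and Ledoux \cite{BL} extended the inequality to log-concave perturbations of $\gamma_N$; see Rosales \cite{Ro} for a study of minimizers. Brock, Chiacchio and Mercaldo \cite{BCM} considered the cylinder $S=S'\times\R$, with $S'=\prod_{i<N}(a_i,b_i)$, and the densities
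\begin{equation}\label{bcm}
\varphi(x)=(2\pi)^{-N/2}\exp\Big\{-\sum_{i=1}^{N-1}\frac{A_i(x_i)^2}{2}-\frac{x_N^2}{2}\Big\}\prod_{i=1}^{N-1}A_i'(x_i),
\end{equation}
where the $A_i:(a_i,b_i)\to\R$ are $C^1$ bijections with $A_i'\ge1$. These need not be log-concave. The main theorem of \cite{BCM} shows that the sets $S_\lambda:=S'\times(\lambda,\infty)$ are isoperimetric, which again amounts to $P_\mu(M)\ge I(\mu(M))$.

We address two questions. How much perimeter must a set pay for differing from the model sets? And for which cross-sections are the horizontal half-spaces the only minimizers?

For the first question we need no product structure. Given $\kappa>0$, a probability measure $e^{-V}dy$ on an open convex set $K\subset\R^N$, $N\ge1$, is called \textsl{$\kappa$-log-concave} if $V(y)-\kappa|y|^2/2$ is convex. We call $\mu$ \textsl{Gauss--like} if
\begin{equation}\label{class}
\varphi(x)=e^{-V(A(x))}\,|\det DA(x)|,
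\end{equation}
where $e^{-V}dy$ is $1$-log-concave on $K$ and $A:\Omega\to K$ is a $C^1$ diffeomorphism with $|DA(x)\xi|\ge|\xi|$ for all $x$ and $\xi$. This class contains \eqref{bcm}. The \textsl{asymmetry} of $M$ is
\[
\alpha_\mu(M):=\inf\big\{\mu(M\triangle A^{-1}(H)):\ H\text{ a half-space},\ \mu(A^{-1}(H))=\mu(M)\big\}.
\]
When $\mu$ itself is $1$-log-concave we take $A=\mathrm{id}$, so that $M$ is compared with ordinary half-spaces. Our main result is the following.

\begin{theorem}\label{T1}
There is an absolute constant $c_0>0$ such that, for every $N$, every Gauss--like measure $\mu$ and every measurable set $M$ with $\mu(M)=v\in(0,1)$,
\begin{equation}\label{main}
P_\mu(M)^2\ \ge\ I(v)^2+c_0\,\alpha_\mu(M)^2 .
\end{equation}
\end{theorem}

In terms of the deficit $\delta:=P_\mu(M)-I(v)$, we shall prove that
\begin{equation}\label{main2}
\alpha_\mu(M)^2\le C\,I(v)\,\delta .
\end{equation}
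Here and below $C$ denotes absolute constants, which we do not optimize. Neither the exponent nor the order of the factor $I(v)$ can be improved (Remark \ref{R1}).

Let us compare this with earlier work. For $\mu=\gamma_N$, stability estimates are due to Cianchi, Fusco, Maggi and Pratelli \cite{CFMP}, Mossel and Neeman \cite{MN} and Eldan \cite{El2}. The best one known to us is that of Barchiesi, Brancolini and Julin \cite{BBJ},
\[
\alpha_{\gamma_N}(M)^2\le C\big(1+\Phi^{-1}(v)^2\big)\,I(v)\,\delta .
\]
They deduce it from a bound for a barycentric asymmetry, in which the unbounded factor $1+\Phi^{-1}(v)^2$ is necessary. By \eqref{main2}, it is not necessary for the Fraenkel asymmetry. For other $1$-log-concave measures on $\R^N$, dimension-free estimates were left open by Bouyrie \cite{Bou}. Mai and Ohta \cite{MO}, who work more generally on weighted manifolds, bound the distance from $M$ to a sub- or superlevel set of a certain Lipschitz function by $C(v,\epsilon)\delta^{(1-\epsilon)/(9-3\epsilon)}$, for $v\ne1/2$. In $\R^N$, Theorem \ref{T1} gives half-spaces, all volumes and the optimal power $\delta^{1/2}$.

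For the second question, let $S'\subset\R^{N-1}$ be any open set, let $\mu'$ be any probability measure on $S'$ with a positive continuous density, and put
\begin{equation}\label{cyl}
\mu=\mu'\otimes\gamma_1,\qquad J(p):=\inf\{P_{\mu'}(E):\ \mu'(E)=p\}.
\end{equation}
If $v=\Phi(-\lambda)$, then $S_\lambda=S'\times(\lambda,\infty)$ and its mirror image $S_\lambda^-=S'\times(-\infty,-\lambda)$ have measure $v$ and perimeter $I(v)$. It follows from the work of Barthe and Maurey \cite{BM} that these sets are isoperimetric for all $\lambda$ exactly when $J\ge I$. Set
\[
d_\lambda(M):=\min\{\mu(M\triangle S_\lambda),\,\mu(M\triangle S_\lambda^-)\}.
\]

\begin{theorem}\label{T2}
Let $\mu$ be as in \eqref{cyl}, with $J\ge I$. Let $\lambda\in\R$ and $v=\Phi(-\lambda)$. The following are equivalent:
\begin{itemize}
\item[(i)] $J(v)>I(v)$;
\item[(ii)] $S_\lambda$ and $S_\lambda^-$ are the only isoperimetric sets of measure $v$;
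\item[(iii)] there is $c>0$ such that
\begin{equation}\label{stab}
P_\mu(M)^2\ge P_\mu(S_\lambda)^2+c\,d_\lambda(M)^2\qquad\text{whenever }\mu(M)=v .
\end{equation}
\end{itemize}
The constant $c$ depends only on $v$ and $J$. If $J\ge\beta I$ for some $\beta>1$, one can take $c=c_1\min\{1,\beta^2-1\}$ with an absolute constant $c_1>0$.
\end{theorem}

The arXiv version of \cite{BCM} asserts that $S_\lambda$ is the only minimizer for \eqref{bcm}. This has to be read up to reflection, and the case $A_i(t)=t$ shows that a further hypothesis is needed. Corollary \ref{C1} gives the necessary and sufficient one. In a related direction, Glaudo \cite{Gl} and Yu \cite{Yu} have used the estimate of \cite{BBJ} to find exact minimizers in cubes and in powers of a fixed measure.

The proof of Theorem \ref{T1} uses Eldan's stochastic localization \cite{El1}, in the form of a Gaussian convolution as in \cite{KP}. We take from \cite{El2} the idea of following the barycenter of $M$ along this process, and from \cite{BL,CK,MN} the idea that the deficit controls the Hessian of $\Phi^{-1}(f)$, where $f$ is a smoothing of $\one_M$. The new part is the passage from this local information to a single half-space, without loss in $\delta$ or in $v$. It rests on a Poincar\'e inequality with an error term, which we deduce from the almost minimality of $M$ itself.

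Section 2 contains the necessary conditions and the examples showing optimality. Section 3 is devoted to an estimate on the line. Both theorems are proved in Section 4, and Section 5 gives applications to functional inequalities.

\section{Necessary conditions}

In this section $\mu$ is as in \eqref{cyl} and $x=(x',x_N)$. For a locally Lipschitz function $p:S'\to(0,1)$ let $M^p:=\{x_N>-\Phi^{-1}(p(x'))\}$. The area formula gives
\begin{equation}\label{graph}
\mu(M^p)=\int p\,d\mu',\qquad P_\mu(M^p)=\int\sqrt{I(p)^2+|\nabla p|^2}\,d\mu' .
\end{equation}

\begin{proposition}\label{P1}
Let $v=\Phi(-\lambda)$.

{\rm(i)} $J$ is lower semicontinuous. If $J(v)\le I(v)$, then some set $E\times\R$ has measure $v$ and perimeter at most $P_\mu(S_\lambda)$.

{\rm(ii)} Let $u$ be bounded and Lipschitz on $S'$ with $\int u\,d\mu'=0$, and let $M_\epsilon:=M^{p}$ with $p=v+\epsilon I(v)u$. For small $\epsilon>0$ we have $\mu(M_\epsilon)=v$, $d_\lambda(M_\epsilon)=\epsilon I(v)\int|u|\,d\mu'$ and
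\[
P_\mu(M_\epsilon)^2-I(v)^2=\epsilon^2I(v)^2\int(|\nabla u|^2-u^2)\,d\mu'+O(\epsilon^3).
\]
\end{proposition}

\begin{proof}
(i) Let $E_n\subset S'$ have bounded weighted perimeters. The density is locally bounded below, so by compactness in $BV_{\rm loc}$ a subsequence of $\one_{E_n}$ converges a.e.\ to some $\one_E$. Along it, $\mu'(E_n)\to\mu'(E)$ and $P_{\mu'}(E)\le\liminf P_{\mu'}(E_n)$. Hence $J$ is lower semicontinuous, and it is attained where it is finite. Finally, $P_\mu(E\times\R)=P_{\mu'}(E)$.

(ii) We have $\mu(M_\epsilon\triangle S_\lambda)=\int|p-v|\,d\mu'$. The rest follows from \eqref{graph} and
\[
\sqrt{I(p)^2+|\nabla p|^2}=I(v)\Big(1+\epsilon I'(v)u+\frac{\epsilon^2}2\big(|\nabla u|^2-u^2\big)\Big)+O(\epsilon^3).\qedhere
\]
\end{proof}

\begin{remark}\label{R1}
{\bf(a)} Take $\mu=\gamma_2$ and $u=\cos x_1-e^{-1/2}$. The $\gamma_1$-measure of the vertical sections of a half-plane is monotone in $x_1$. Hence $\alpha_\mu(M_\epsilon)\ge m\,\epsilon I(v)$, where $m>0$ is the distance in $L^1(\gamma_1)$ from $u$ to the monotone functions. So at no volume $v$ can the power of $\alpha_\mu$ in \eqref{main} be lowered, and the best constant at volume $v$ is bounded above independently of $v$.

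{\bf(b)} If $\mu'$ is the centered Gaussian measure of variance $\beta^{-2}$ on $\R$, then $J=\beta I$. Taking for $u$ the truncations of $\beta x_1$, we see that \eqref{stab} requires $c\le\frac\pi2(\beta^2-1)$. Thus the constant in Theorem \ref{T2} has the right order as $\beta\to1$.
\end{remark}

\section{A one-dimensional estimate}

We first recall the known results that we use. Let $\nu$ be $\kappa$-log-concave. For measurable sets $M$, with open $r$-neighbourhoods $M_r$, and for locally Lipschitz functions $g$ with values in $[0,1]$,
\begin{gather}
P_\nu(M)\ge\sqrt\kappa\,I(\nu(M)),\qquad \nu(M_r)\ge\Phi\big(\Phi^{-1}(\nu(M))+\sqrt\kappa\,r\big),\label{BL}\\
I\Big(\int g\,d\nu\Big)\le\int\sqrt{I(g)^2+\kappa^{-1}|\nabla g|^2}\,d\nu,\label{Bob}\\
\int\Big|g-\int g\,d\nu\Big|\,d\nu\le C\kappa^{-1/2}\int|\nabla g|\,d\nu .\label{Ch}
\end{gather}
See \cite{BL,Bob,Ca} for \eqref{BL} and \eqref{Bob}; inequality \eqref{Ch} follows from \eqref{BL} by the coarea formula. Moreover, the covariance matrix of $\nu$ is at most $\kappa^{-1}\mathrm{Id}$, and the marginals of $\nu$ are $\kappa$-log-concave \cite{BrL}. We also need the standard bounds
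\begin{equation}\label{mills}
\max\Big\{|t|,\frac{1+|t|}3\Big\}\le\frac{\phi(t)}{\Phi(-|t|)}\le1+|t|,\qquad t\in\R .
\end{equation}
The first inequality in the next lemma is a variant of \cite[Proposition 4]{BBJ}.

\begin{lemma}\label{L1}
Let $X$ be a real random variable with $1$-log-concave law. For $p\in(0,1)$ let $H_p=\{X>Q(p)\}$, where $Q(p)$ is chosen so that $\PP(H_p)=p$. Let $M$ be any event of probability $f\in(0,1)$, and set $\Delta:=I(f)-\Cov(\one_M,X)$. Then $\Delta\ge0$,
\begin{equation}\label{L1a}
\PP(M\triangle H_f)^2\le32\,I(f)\,\Delta,
\end{equation}
and, for every $q\in(0,1)$,
\begin{equation}\label{L1b}
I(q)-\Cov(\one_{H_q},X)\le\max\Big\{\frac qf,\frac{1-q}{1-f}\Big\}\,\Delta .
\end{equation}
\end{lemma}

\begin{proof}
Let $j(p)$ be the density of $X$ at $Q(p)$. By \eqref{BL}, $j\ge I$. Put
\[
m(p):=\PP(M\cap H_p)-fp,\qquad\Gamma_f(p):=\min\{p(1-f),f(1-p)\}.
\]
Then $m\le\Gamma_f$, with equality if $M=H_f$. We have
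\[
\Cov(\one_M,X)=\int_\R\Cov(\one_M,\one_{\{X>t\}})\,dt=\int_0^1\frac mj\,dp,\qquad I(f)=\int_0^1\frac{\Gamma_f}I\,dp,
\]
the second identity because $\Gamma_f$ is the Green function of $(0,1)$ and $I''=-1/I$. Hence
\[
\Delta\ge\int_0^1\Gamma_f\Big(\frac1I-\frac1j\Big)dp\ge0 .
\]
The left side of \eqref{L1b} equals this integral with $\Gamma_q$ in place of $\Gamma_f$. Since $\Gamma_q\le\max\{\frac qf,\frac{1-q}{1-f}\}\Gamma_f$, we obtain \eqref{L1b}.

To prove \eqref{L1a} we may assume $f\le1/2$, replacing $(M,X)$ by $(M^c,-X)$ otherwise. Let $a:=\PP(M\setminus H_f)=\frac12\PP(M\triangle H_f)\le f$. For $p\in[f-a/2,f]$ we have $\PP(M\cap H_p)\le f-a\le p-a/2$, that is, $m\le\Gamma_f-a/2$. On this interval also $\Gamma_f\ge f/4\ge a/4$ and $I\le I(f)$. Therefore
\[
\Delta\ge\int_0^1\frac{\Gamma_f-\max\{m,0\}}I\,dp\ge\frac a2\cdot\frac a{4I(f)} .\qedhere
\]
\end{proof}

\section{The quantitative isoperimetric inequality}

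We begin with some reductions. If $\mu$ is given by \eqref{class} and $P_\mu(M)<\infty$, a change of variables gives
\begin{equation}\label{change}
P_\mu(M)=\int_{\partial^*A(M)\cap K}\big|DA(A^{-1}(y))^T\mathbf n(y)\big|\,e^{-V(y)}\,d\mathcal H^{N-1}(y),
\end{equation}
where $\mathbf n$ is the unit normal. The singular values of $DA$ are at least $1$. So, as in \cite{BCM}, passing from $(M,\mu)$ to $(A(M),e^{-V}dy)$ does not increase the perimeter, and it preserves measure and asymmetry. We may also pass to complements.

Until the end of the proof of Theorem \ref{T1} we therefore assume that $\mu$ is $1$-log-concave on $K$, that $v=\mu(M)\le1/2$ and that $\delta=P_\mu(M)-I(v)<\infty$. Set
\[
s:=6-\Phi^{-1}(v)\ge6,\qquad\varepsilon:=\sqrt{sv\delta}.
\]
By \eqref{mills}, $sv\le18I(v)$. Since $P_\mu(M)^2-I(v)^2\ge2I(v)\delta$, both \eqref{main2} and \eqref{main} will follow from
\begin{equation}\label{goal}
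\alpha_\mu(M)\le C\varepsilon .
\end{equation}

For $\tau>0$ and $y\in\R^N$, put $k:=1+\tau$ and define the probability measures
\begin{gather*}
d\mu_y(x):=\frac{e^{y\cdot x-\tau|x|^2/2}\,d\mu(x)}{Z(\tau,y)},\qquad d\nu(y):=n(\tau,y)\,dy,\\
n(\tau,y):=(2\pi\tau)^{-N/2}\int e^{-|y-\tau x|^2/(2\tau)}\,d\mu(x)=(2\pi\tau)^{-N/2}e^{-|y|^2/(2\tau)}Z(\tau,y),
\end{gather*}
where $Z$ is the normalizing factor. The densities of the $\mu_y$ average pointwise to $\varphi$, so
\begin{equation}\label{avg}
\int\mu_y\,d\nu(y)=\mu,\qquad\int P_{\mu_y}(M)\,d\nu(y)=P_\mu(M).
\end{equation}
Each $\mu_y$ is $k$-log-concave. Its barycenter is $a:=\nabla\log Z$ and its covariance matrix is $\nabla a\le k^{-1}\mathrm{Id}$; spatial derivatives are now taken in $y$. Consequently
\begin{equation}\label{nu}
-\nabla^2\log n\ge\Big(\frac1\tau-\frac1k\Big)\mathrm{Id},\qquad\text{that is, $\nu$ is $\tfrac1{\tau k}$-log-concave.}
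\end{equation}
We attach to $M$ the following smooth functions of $(\tau,y)$:
\begin{gather*}
f:=\mu_y(M),\qquad h:=\Phi^{-1}(f),\qquad w:=I(f)=\phi(h),\\
G:=\sqrt k\,\nabla h,\qquad\theta:=1-|G|^2 .
\end{gather*}
For a unit vector $\omega$, the variable $X=\sqrt k\,x\cdot\omega$ has $1$-log-concave law under $\mu_y$, and $\Cov(\one_M,X)=\sqrt k\,\nabla f\cdot\omega=w\,G\cdot\omega$. Thus Lemma \ref{L1} applies with
\begin{equation}\label{Delta}
\Delta=w\,(1-G\cdot\omega).
\end{equation}
In particular $|G|\le1$. Below, $\|\cdot\|$ is the Hilbert--Schmidt norm.

\begin{lemma}\label{L2}
For every $\tau>0$,
\begin{equation}\label{chain}
I(v)\le\int w\sqrt{1+\tau|G|^2}\,d\nu\le\sqrt k\int w\,d\nu\le I(v)+\delta .
\end{equation}
Moreover, there is $\tau\in[\frac18,\frac14]$ such that
\begin{equation}\label{hess}
\int\big(\theta+\|\nabla G\|^2\big)\,w\,d\nu\le C\delta .
\end{equation}
\end{lemma}

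\begin{proof}
The first inequality in \eqref{chain} is \eqref{Bob} for $\nu$ and $f$. The second holds because $|G|\le1$. The third follows from \eqref{BL} for $\mu_y$ and from \eqref{avg}. For $\tau\ge1/8$ we have $\sqrt k-\sqrt{1+\tau|G|^2}\ge\tau\theta/(2\sqrt k)\ge\theta/18$, so
\begin{equation}\label{theta}
\int\theta w\,d\nu\le18\delta .
\end{equation}

Let $\LL:=\partial_\tau+\frac12\Delta_y+a\cdot\nabla$. Both $Z$ and $fZ$ are annihilated by $\partial_\tau+\frac12\Delta_y$, hence $\LL f=0$. With $q:=|\nabla h|^2$, the chain rule gives
\[
\LL h=\tfrac12hq,\qquad\LL w=-\tfrac12wq,\qquad\nabla w=-hw\nabla h .
\]
Differentiating the first identity we find
\[
\LL q=\|\nabla^2h\|^2+q^2+h\nabla h\cdot\nabla q-2(\nabla a\,\nabla h)\cdot\nabla h .
\]
Since $\nabla a\le k^{-1}\mathrm{Id}$, it follows that
\[
\LL(wq)=w\LL q+q\LL w+\nabla w\cdot\nabla q\ge w\big(\|\nabla^2h\|^2+\tfrac12q^2-\tfrac2kq\big).
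\]
As $w\theta=w-kwq$ and $\partial_\tau k=1$, we arrive at
\begin{equation}\label{boch}
\LL(w\theta)\le\tfrac12qw\theta-w\|\nabla G\|^2\le\tfrac12w\theta-w\|\nabla G\|^2 .
\end{equation}
The density $n$ solves the adjoint equation $\partial_\tau n=\frac12\Delta_yn-\operatorname{div}(an)$. Multiply \eqref{boch} by $n\,\psi(y/r)$, where $\psi$ is a standard cut-off function, and integrate by parts over $[\frac18,\frac14]\times\R^N$, moving all derivatives off $w\theta$. The terms containing derivatives of $\psi$ are $O(1/r)$, because $0\le w\theta\le1$ and $\int(n+|\nabla n|+|a|n)\,dy$ is bounded for these $\tau$. Letting $r\to\infty$ and using \eqref{theta}, we get
\[
\int_{1/8}^{1/4}\!\!\int w\|\nabla G\|^2d\nu\,d\tau\le\int w\theta\,d\nu\Big|_{\tau=1/8}+\frac12\int_{1/8}^{1/4}\!\!\int w\theta\,d\nu\,d\tau\le20\delta .
\]
Together with \eqref{theta}, this gives \eqref{hess} for some $\tau$.
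\end{proof}

From now on $\tau$ is fixed as in \eqref{hess}. We introduce the weights
\[
R:=e^{|h|/s},\qquad d\pi_j:=R^{-2j}\,w\,d\nu\quad(j=1,2).
\]
By \eqref{mills} and $|\nabla h|\le1$,
\begin{equation}\label{R}
1+|h|\le sR,\qquad w\le sRf,\qquad|\nabla\log R|\le1/s .
\end{equation}
The next lemma is the Poincar\'e inequality mentioned in the Introduction.

\begin{lemma}\label{L3}
Let $j\in\{1,2\}$, and let $g$ be locally Lipschitz with $|g|\le2/s$ and $\int gR^{-j}w\,d\nu=0$. Then
\[
\int g^2\,d\pi_j\le8\int|\nabla g|^2\,d\pi_j+128\,\delta .
\]
\end{lemma}

\begin{proof}
Let $u:=gR^{-j}/4$ and $f_\pm:=f\pm wu$. By \eqref{R}, $(1+|h|)|u|\le1/2$. Hence $0<f_\pm<1$ by \eqref{mills}, and $\int f_\pm\,d\nu=v$. Between $f$ and $f_\pm$, concavity gives $I\le w+|hwu|\le3w/2$, and so $I''\le-2/(3w)$. Therefore
\[
0\le I(f_\pm)\le w\big(1\mp hu-u^2/3\big),\qquad\nabla f_\pm=(1\mp hu)\nabla f\pm w\nabla u .
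\]
Consider the vectors $\xi:=(1,\sqrt\tau\,G)$ and $\rho_\pm:=(-u^2/3,\pm\sqrt{\tau k}\,\nabla u)$ of $\R^{1+N}$. Using $|z+\rho|\le|z|+\frac{z\cdot\rho}{|z|}+\frac{|\rho|^2}{2|z|}$ and $1\mp hu\ge1/2$, we obtain
\begin{align*}
\sqrt{I(f_\pm)^2+\tau k|\nabla f_\pm|^2}&\le w\,\big|(1\mp hu)\xi+\rho_\pm\big|\\
&\le w\Big((1\mp hu)|\xi|+\frac{\xi\cdot\rho_\pm+|\rho_\pm|^2}{|\xi|}\Big).
\end{align*}
The sum of the two right-hand sides is
\[
w\Big(2|\xi|+\frac{-\frac23u^2+\frac29u^4+2\tau k|\nabla u|^2}{|\xi|}\Big)\le w\Big(2|\xi|-\frac{u^2}2+|\nabla u|^2\Big),
\]
because $u^2\le1/4$, $1\le|\xi|\le\sqrt5/2$ and $2\tau k\le1$. By \eqref{Bob}, the integral of the sum is at least $2I(v)$. By \eqref{chain}, $\int w|\xi|\,d\nu\le I(v)+\delta$. Thus
\[
\int u^2w\,d\nu\le2\int|\nabla u|^2w\,d\nu+4\delta .
\]
In terms of $g$, this and \eqref{R} give
\[
\int g^2d\pi_j\le4\int|\nabla g|^2d\pi_j+\frac{4j^2}{s^2}\int g^2d\pi_j+64\delta .
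\]
Since $4j^2/s^2<1/2$, the lemma follows.
\end{proof}

We shall convert bounds in $L^2(\pi_2)$ into bounds in $L^1(f\,d\nu)$ by means of the following estimate.

\begin{lemma}\label{L4}
We have $\displaystyle\int\frac{f^2R^8}w\,d\nu\le C\,\frac vs$.
\end{lemma}

\begin{proof}
Let $t_0:=\Phi^{-1}(\sqrt v)$, so that $\Phi^{-1}(v)\le t_0<1$. Both $s$ and $1+|t_0|$ are comparable to $\sqrt{\log(1/v)}$, and we have $|t_0|\le s\le C(1+|t_0|)$.

Consider first the set $\{h\le t_0\}$. As $\Phi/\phi$ is increasing, $f/w\le\Phi(t_0)/\phi(t_0)\le C/s$ there. Also $fR^8\le e^8(f+v)$. Indeed, this is clear if $h\ge-s$, and for $h<-s$ it holds because $\Phi(-t)e^{8t/s}$ decreases on $[s,\infty)$ and $\Phi(-s)\le v$. So this set contributes at most $Cv/s$.

By Markov's inequality, $\nu(h>t_0)\le v/\sqrt v=\Phi(t_0)$. We apply \eqref{BL} to the set $\{h\le t_0\}$. Using \eqref{nu}, $|\nabla h|\le k^{-1/2}$ and $\tau\le1/4$, we get
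\begin{equation}\label{tail}
\nu(h>t_0+r)\le\Phi(t_0-2r),\qquad r\ge0 .
\end{equation}
The function $F:=\Phi^2/\phi$ satisfies $(\log F)'(t)=2\phi(t)/\Phi(t)+t\le2+|t|$. Hence, at points where $h=t_0+r$ with $r>0$,
\[
\frac{f^2R^8}w\le e^8F(t_0)\exp\big\{(4+|t_0|)r+r^2/2\big\}.
\]
The right side increases with $r$, so by \eqref{tail} its integral over $\{h>t_0\}$ is at most its integral against $2\phi(t_0-2r)\,dr$ on $(0,\infty)$. Since $F(t_0)\phi(t_0)=v$ and $|t_0|+2t_0\le4-|t_0|$, the latter is at most
\[
2e^8v\int_0^\infty\exp\big\{(8-|t_0|)r-\tfrac32r^2\big\}\,dr\le\frac{Cv}{1+|t_0|}\le\frac{Cv}s .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
We have to prove \eqref{goal}. As $\alpha_\mu(M)\le2v$, we may assume that $\varepsilon/v$ is smaller than a suitable absolute constant.

\smallskip
\noindent\textsl{Step 1: the direction of the half-space.}
For $\xi\in\R^N$, apply Lemma \ref{L3} with $j=1$ to $s^{-1}\cos(s\,\xi\cdot G)$ and to $s^{-1}\sin(s\,\xi\cdot G)$, after subtracting their averages with respect to $R^{-1}w\,d\nu$. Let $|\pi_1|$ be the mass of $\pi_1$, and recall that $\iint(g(y)-g(y'))^2d\pi_1d\pi_1\le2|\pi_1|\int g^2d\pi_1$. Adding the two inequalities gives
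\begin{multline*}
\frac1{s^2|\pi_1|}\iint\Big(1-\cos\big(s\,\xi\cdot(G(y)-G(y'))\big)\Big)\,d\pi_1(y)\,d\pi_1(y')\\
\le8\int|\nabla(\xi\cdot G)|^2d\pi_1+256\,\delta .
\end{multline*}
Now integrate with respect to $d\gamma_N(\xi)$. The cosine becomes $e^{-s^2|G(y)-G(y')|^2/2}$, and $|\nabla(\xi\cdot G)|^2$ becomes $\|\nabla G\|^2$. By \eqref{hess}, there is therefore a point $y_0$ such that $G_0:=G(y_0)$ satisfies
\begin{equation}\label{dir}
\int\min\{|G-G_0|^2,s^{-2}\}\,d\pi_1\le C\delta .
\end{equation}
Choose a unit vector $\omega$ with $G_0=|G_0|\omega$, and set
\[
\eta:=\sqrt{2(1-G\cdot\omega)},\qquad\chi:=(1-s|G-G_0|)_+,\qquad\Theta_1:=\chi\eta+\frac{1-\chi+|\nabla\chi|}s .
\]
We have $\eta^2=|G-\omega|^2+\theta$ and $|G_0-\omega|=1-|G_0|\le\theta+|G-G_0|$. Hence $\eta\le2|G-G_0|+2\sqrt\theta$, and
\[
\Theta_1\le3\min\{|G-G_0|,1/s\}+2\sqrt\theta+\|\nabla G\| .
\]
From \eqref{hess} and \eqref{dir} we conclude that
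\begin{equation}\label{Th1}
\int\Theta_1^2\,d\pi_1\le C\delta .
\end{equation}

\smallskip
\noindent\textsl{Step 2: the position of the half-space.}
For $\ell$ in the open interval $\{x\cdot\omega:x\in K\}$, let $H:=\{x\cdot\omega>\ell\}$. Define $\tilde f,\tilde h,\tilde w,\tilde G$ like $f,h,w,G$, with $H$ in place of $M$, and put
\[
D:=\tilde h-h,\qquad g:=\chi\,\max\{-1/s,\min\{D,1/s\}\}.
\]
As $\ell$ runs through its interval, $D(y)$ decreases continuously from $+\infty$ to $-\infty$ for each $y$. Since $\chi>0$ near $y_0$, dominated convergence allows us to fix $\ell$ so that $\int gR^{-2}w\,d\nu=0$.

Consider a point where $|D|\le1/s$. The logarithmic derivatives of $\Phi(t)$, $\Phi(-t)$ and $\phi(t)$ are at most $1+|t|$ in absolute value. So between $h$ and $\tilde h$ each of these functions changes by a factor of at most $e^{(2+|h|)/s}\le2R$. By \eqref{L1b} with $q=\tilde f$ and by \eqref{Delta},
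\[
\tilde w\,(1-\tilde G\cdot\omega)\le2R\,w\,(1-G\cdot\omega).
\]
As $|\tilde G|\le1$, this yields $|\tilde G-\omega|^2\le2(1-\tilde G\cdot\omega)\le4R^2\eta^2$. Using also $|G-\omega|\le\eta$ and \eqref{R}, we obtain, on $\{|D|\le1/s\}$,
\begin{equation}\label{near}
|\nabla D|\le3R\eta,\qquad\tilde f\le2Rf,\qquad|\tilde f-f|\le2Rw|D|\le2sR^2f|D| .
\end{equation}
In particular $|\nabla g|\le|\nabla\chi|/s+3R\chi\eta\le3R\Theta_1$ a.e.\ in $\R^N$. Since $R^2\pi_2=\pi_1$, Lemma \ref{L3} with $j=2$ and \eqref{Th1} give $\int g^2d\pi_2\le C\delta$. Let $\Theta:=\Theta_1+|g|$. By the Cauchy--Schwarz inequality and Lemma \ref{L4},
\begin{equation}\label{key}
\int sR^2\Theta f\,d\nu\le s\Big(\int\Theta^2d\pi_2\Big)^{1/2}\Big(\int\frac{f^2R^8}w\,d\nu\Big)^{1/2}\le C\varepsilon .
\end{equation}

\smallskip
\noindent\textsl{Step 3: comparison of $f$ and $\tilde f$.}
Let $\zeta:=\chi\,(1-s|D|)_+=\chi-s|g|$. Then $0\le1-\zeta\le s\Theta$. On $\{\zeta>0\}$ the estimates \eqref{near} hold and $|\nabla\zeta|\le3sR\Theta$, while $\nabla\zeta=0$ a.e.\ on $\{\zeta=0\}$. Hence each of the functions
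\[
(1-\zeta)f,\qquad\zeta|\tilde f-f|,\qquad\zeta(1-\zeta)\tilde f,\qquad|\nabla\zeta|\,\tilde f
\]
is at most $6sR^2\Theta f$. By \eqref{key}, each has $\nu$-integral at most $C\varepsilon$.

We still have to bound $\int(1-\zeta)\tilde f\,d\nu$. Let $B:=\int\zeta\tilde f\,d\nu$, so that $B\ge v-C\varepsilon\ge v/2$, and let $m:=B/\mu(H)$. The probability measure $\tilde f\,d\nu/\mu(H)$ is obtained from the $1$-log-concave measure $\mu(\,\cdot\,\cap H)/\mu(H)$ in the same way as $\nu$ is obtained from $\mu$. By \eqref{nu} it is $1$-log-concave, so \eqref{Ch} gives
\[
\int|\zeta-m|\,\tilde f\,d\nu\le C\int|\nabla\zeta|\,\tilde f\,d\nu\le C\varepsilon .
\]
Therefore
\[
(1-m)B=\int\zeta(1-\zeta)\tilde f\,d\nu+\int\zeta(\zeta-m)\tilde f\,d\nu\le C\varepsilon .
\]
As $\varepsilon/v$ is small, this forces $m\ge1/2$, and then $\int(1-\zeta)\tilde f\,d\nu=(1-m)B/m\le C\varepsilon$. Altogether,
\begin{equation}\label{ff}
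\int|\tilde f-f|\,d\nu\le\int\big(\zeta|\tilde f-f|+(1-\zeta)f+(1-\zeta)\tilde f\,\big)\,d\nu\le C\varepsilon .
\end{equation}

\smallskip
\noindent\textsl{Step 4: comparison of $M$ and $H$.}
Let $H^y$ be the translate of $H$ with $\mu_y(H^y)=f(y)$. Then $\mu_y(H^y\triangle H)=|\tilde f-f|$. By \eqref{L1a}, \eqref{Delta} and \eqref{R},
\[
\mu_y(M\triangle H^y)\le\min\{4w\eta,2f\}\le4sRf\min\{\eta,1/s\}\le4sRf\,\Theta_1 .
\]
Now \eqref{avg}, \eqref{key} and \eqref{ff} give
\[
\mu(M\triangle H)=\int\mu_y(M\triangle H)\,d\nu(y)\le C\varepsilon .
\]
Translating $H$ until it has measure $v$ at most doubles the left side. This proves \eqref{goal}.
\end{proof}

For Theorem \ref{T2} we reduce the problem to the Gaussian plane by slicing, in the spirit of \cite{BM}, and keep the remainder which this reduction produces.

\begin{proof}[Proof of Theorem \ref{T2}]
Clearly (iii) implies (ii), and (ii) implies (i) by Proposition \ref{P1}. Let $\mu(M)=v$ and $P_\mu(M)<\infty$. Let $p(t)$ be the $\mu'$-measure of the section $\{x':(x',t)\in M\}$, and set
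\[
b:=\sqrt{J^2-I^2},\qquad E:=\{(t,r)\in\R^2:\ r>-\Phi^{-1}(p(t))\},
\]
so that $\gamma_2(E)=v$. Write $D\one_M=(D'\one_M,D_N\one_M)$. By the slicing theory of $BV$ functions \cite[Chapter 3]{AFP}, $p\in BV_{\rm loc}(\R)$ and, for Borel sets $T\subset\R$,
\[
\int_{S'\times T}\varphi\,d|D'\one_M|\ge\int_TJ(p)\,d\gamma_1,\qquad\int_{S'\times T}\varphi\,d|D_N\one_M|\ge\int_T\phi\,d|Dp| .
\]
Thus $P_\mu(M)$ is at least the total variation of the vector measure $(J(p)\gamma_1,\phi\,Dp)$:
\[
P_\mu(M)\ge\int\sqrt{b(p)^2+I(p)^2+(p')^2}\,d\gamma_1+\int\phi\,d|D^{\rm sing}p| .
\]
Without the term $b(p)^2$, the right side is at least $P_{\gamma_2}(E)$. This follows from \eqref{graph} by mollifying $p$ and using the lower semicontinuity of the perimeter. Minkowski's inequality now gives
\[
P_\mu(M)^2\ge P_{\gamma_2}(E)^2+\Big(\int b(p)\,d\gamma_1\Big)^2 .
\]
Let $\Lambda:=(P_\mu(M)^2-I(v)^2)^{1/2}$, and apply Theorem \ref{T1} to $E$. Up to the reflection $t\mapsto-t$, the sections of a half-plane of measure $v$ have measure
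\[
q_\sigma(t)=\Phi\Big(\frac{\sqrt{1-\sigma^2}\,t-\lambda}\sigma\Big)\quad(0<\sigma\le1),\qquad\text{or}\qquad q_0(t)=\one_{\{t>\lambda\}} .
\]
So, after reflecting $M$ if necessary, there is $\sigma\in[0,1]$ with
\begin{equation}\label{two}
\|p-q_\sigma\|_{L^1(\gamma_1)}\le C\Lambda,\qquad\int b(p)\,d\gamma_1\le\Lambda .
\end{equation}
Let $\psi(q):=\min\{q,1-q\}$. The set $\{q_\sigma>1/2\}$ is a right half-line, or $\emptyset$, or $\R$. Its indicator is at distance $\int\psi(q_\sigma)\,d\gamma_1$ from $q_\sigma$, so its measure differs from $v$ by at most this amount. Hence
\begin{equation}\label{three}
d_\lambda(M)\le\|p-q_0\|_{L^1(\gamma_1)}\le C\Lambda+2\int\psi(q_\sigma)\,d\gamma_1 .
\end{equation}

If $J\ge\beta I$, then $b\ge\frac12\sqrt{\beta^2-1}\,\psi$. As $\psi$ is $1$-Lipschitz, \eqref{two} and \eqref{three} give $d_\lambda(M)\le C\Lambda\,(1+(\beta^2-1)^{-1/2})$. This is the last assertion of the theorem.

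Now assume only (i). Since $J$ is lower semicontinuous, there is $0<r_0<\psi(v)$ such that $b(q)\ge b_0(q):=(r_0-|q-v|)_+$ for all $q$. By \eqref{two}, $\int b_0(q_\sigma)\,d\gamma_1\le C\Lambda$. For $u=\psi$ and for $u=b_0$, the integral $\int u(q_\sigma)\,d\gamma_1$ vanishes at $\sigma=0$, is positive and continuous on $(0,1]$, and satisfies
\[
\lim_{\sigma\to0}\frac1\sigma\int u(q_\sigma)\,d\gamma_1=\phi(\lambda)\int_\R u(\Phi(z))\,dz\in(0,\infty).
\]
Thus $\int\psi(q_\sigma)\,d\gamma_1\le C(v,r_0)\int b_0(q_\sigma)\,d\gamma_1$ for all $\sigma\in[0,1]$, and (iii) follows from \eqref{three}.
\end{proof}

We now return to the measures of \cite{BCM}.

\begin{corollary}\label{C1}
Let $\mu$ have the density \eqref{bcm}, and put $m_i:=A_i'\circ A_i^{-1}$. Then $S_\lambda$ and $S_\lambda^-$ are the only isoperimetric sets of their measure if and only if
\begin{equation}\label{cond}
m_i(\lambda)>1\quad\text{and}\quad m_i(-\lambda)>1\qquad\text{for }i=1,\dots,N-1 .
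\end{equation}
In this case \eqref{stab} holds. If $A_i'\ge\beta>1$ for all $i$, it holds with $c=c_1\min\{1,\beta^2-1\}$.
\end{corollary}

\begin{proof}
The measure $\mu'$ is Gauss--like, with $A=(A_1,\dots,A_{N-1})$ and $e^{-V}dy=\gamma_{N-1}$. By \eqref{change} we have $J\ge I$, and $J\ge\beta I$ if all $A_i'\ge\beta$. It remains to show that $J(v)=I(v)$ exactly when \eqref{cond} fails.

If $m_i(\pm\lambda)=1$ for some $i$ and some sign, then $\{\pm A_i(x_i)>\lambda\}$ has measure $v$ and perimeter $I(v)$. Conversely, let $J(v)=I(v)$ and let $E$ attain this value. By Theorem \ref{T1}, $A(E)=\{y\cdot\omega>\lambda\}$ for a unit vector $\omega$. Choose $i$ with $\omega_i\ne0$. By \eqref{change} and continuity, $m_i(y_i)=1$ on the whole hyperplane $\{y\cdot\omega=\lambda\}$. If $\omega=\pm e_i$, this says that $m_i(\pm\lambda)=1$. Otherwise it says that $m_i\equiv1$.
\end{proof}

\begin{remark}
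Suppose that the $i$-th factor has density proportional to $e^{-t^2/2-B_i(t)}$ with $B_i\in C^2$ convex, as in \cite[Corollary 4.1]{BCM}. Its density at the $p$-quantile is $j(p)=m_i(\Phi^{-1}(p))I(p)$, and $jj''\le-1$. Hence $j-I\ge0$ satisfies $(j-I)''\le(j-I)/(jI)$. By the strong maximum principle, either $m_i>1$ everywhere or $m_i\equiv1$. So \eqref{cond} holds for every $\lambda$ unless one of the $N-1$ factors is a translate of $\gamma_1$. This covers the weights $e^{-|x|^2/2}\prod_{i<N}x_i^{k_i}$, $k_i\ge0$, on $(0,\infty)^{N-1}\times\R$.
\end{remark}

\section{Applications}

In this section $\mu$ is $1$-log-concave on $K\subset\R^N$, and $\|\cdot\|_1$ is the norm of $L^1(\mu)$. We first add a remainder to Bobkov's inequality \eqref{Bob}.

\begin{theorem}\label{T3}
Let $p:K\to(0,1)$ be locally Lipschitz and let $v=\int p\,d\mu$. Then
\[
\Big(\int\sqrt{I(p)^2+|\nabla p|^2}\,d\mu\Big)^2\ge I(v)^2+c_0\inf_{\ell\ \mathrm{affine}}\|p-\Phi(\ell)\|_1^2 .
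\]
\end{theorem}

\begin{proof}
Apply Theorem \ref{T1} to $\mu\otimes\gamma_1$ and $M^p$, and use \eqref{graph}. The measure of the vertical sections of a half-space is a function $\Phi(\ell)$ or an $L^1$-limit of such functions. So the asymmetry of $M^p$ is at least $\inf_\ell\|p-\Phi(\ell)\|_1$.
\end{proof}

The logarithmic Sobolev inequality is known to be the limit of Bobkov's inequality as $v\to0$, an observation due to Beckner. Because $c_0$ does not depend on $v$, the remainder survives in this limit.

\begin{theorem}\label{T4}
There is an absolute constant $c_2>0$ such that every $u\in W^{1,2}(K,d\mu)$ with $\int u^2d\mu=1$ satisfies
\[
2\int|\nabla u|^2d\mu-\int u^2\log u^2\,d\mu\ \ge\ c_2\inf_{\xi\in\R^N}\Big\|u^2-\frac{e^{\xi\cdot x}}{\int e^{\xi\cdot x}\,d\mu}\Big\|_1^2 .
\]
\end{theorem}

\begin{proof}
By approximation in $W^{1,2}$, and Fatou's lemma for the entropy, we may assume that $g:=u^2$ is locally Lipschitz and lies between two positive constants. Let
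\[
\mathcal D:=\int\Big(\frac{|\nabla g|^2}g-2g\log g\Big)d\mu,
\]
which is twice the left side. Put $L(p):=I(p)/p$. With $z=-\Phi^{-1}(p)$ we have $L=z+z^{-1}+O(z^{-3})$ as $p\to0$, and so $p\,(L^2)'(p)=2L(z-L)\to-2$. Hence $L(vg)^2-L(v)^2\to-2\log g$ uniformly as $v\to0$. Theorem \ref{T3} for $p=vg$ and the Cauchy--Schwarz inequality with respect to $g\,d\mu$ give
\[
c_0\inf_\ell\Big\|g-\frac{\Phi(\ell)}v\Big\|_1^2\le\int\big(L(vg)^2-L(v)^2+|\nabla\log g|^2\big)g\,d\mu\longrightarrow\mathcal D .
\]
Thus, now with $z=-\Phi^{-1}(v)$, there are affine functions $\ell_v$ such that
\[
g_v:=\frac{\Phi(-z+\ell_v/z)}{\Phi(-z)}\qquad\text{satisfies}\qquad\limsup_{v\to0}\|g-g_v\|_1\le\sqrt{\mathcal D/c_0}.
\]
We may assume that $\sqrt{\mathcal D/c_0}<1/4$, since the norm in the statement is at most $2$. For small $v$, the set $\{|g_v-g|\le g/2\}$ then has measure at least $1/2$ for $g\,d\mu$. It therefore meets a fixed ball in a set whose Lebesgue measure is bounded below.

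The increasing functions $t\mapsto\Phi(-z+t/z)/\Phi(-z)$ converge locally uniformly to $e^t$. So the $\ell_v$ are uniformly bounded on these sets, and their coefficients are bounded. Along a subsequence, $\ell_v\to\ell$ and $g_v\to e^\ell$ pointwise. Fatou's lemma gives $\|g-e^\ell\|_1\le\sqrt{\mathcal D/c_0}$, and normalizing $e^\ell$ at most doubles this distance.
\end{proof}

\begin{remark}
For $\mu=\gamma_N$, Theorem \ref{T4} follows from the stronger $L^2$ estimate of Dolbeault, Esteban, Figalli, Frank and Loss \cite{DEFFL}. For general $\mu$, Courtade and Fathi \cite{CF} proved stability in the Wasserstein distance $W_1$ when $\log u$ is Lipschitz. Krist\'aly and P\^irvuceanu \cite{KrP} bounded an $L^1$ distance by the power $1/19$ of the deficit, for log-concave $u$, and Machado and Ramos \cite{MR} reached the power $1/2$. Both works rest on stability estimates for the Pr\'ekopa--Leindler inequality with dimensional constants. Theorem \ref{T4} has the power $1/2$, an absolute constant and no restriction on $u$.
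\end{remark}

\end{document}
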